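# A one-column proof of the Bai–Miao–Pan theorem on eigenvectors of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Miao and Pan proved a central limit theorem for $x^*g(A)x$, where $A$ is a large sample covariance matrix and $x$ is a deterministic unit vector. We give a short proof under their fourth-moment assumption. One approximate integration-by-parts formula, for a single column of the data matrix, yields both the centering and the Gaussian limit. The covariance is found by putting that column back.

## 1. The theorem

Let $X$ be an $n\times N$ matrix of i.i.d. complex entries with a fixed law satisfying
$$\mathbb EX_{11}=0,\qquad \mathbb E|X_{11}|^2=1,\qquad \mathbb E|X_{11}|^4<\infty .$$
Laws depending on $n$ are treated in §6. Assume $c_n=n/N\to c\in(0,\infty)$. Let $T=T_n\ge0$ be deterministic with bounded norm, and let $x=x_n\in\mathbb C^n$ be a deterministic unit vector. Put
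$$A=N^{-1}T^{1/2}XX^*T^{1/2}.$$
Let $H_n$ be the empirical spectral distribution of $T$. Let $\tau_n$ and $\mu_n$ be the spectral measures of $T$ and $A$ at $x$, so that $\int g\,d\mu_n=x^*g(A)x$. Set
$$I=\Big[\liminf\lambda_{\min}(T_n)\,\mathbf 1_{c<1}(1-\sqrt c)^2,\ \limsup\|T_n\|\,(1+\sqrt c)^2\Big].$$

We quote two classical facts about random matrices. Both are already needed to state the theorem.

**(F1)** [14] Let $H$ be a compactly supported probability measure on $[0,\infty)$. For each $z\in\mathbb C^+$, the equation
$$z=-\frac1m+c\int\frac{t\,dH(t)}{1+tm}\tag{1}$$
has a unique solution $m=m(z)$ in $\mathbb C^+$. This solution is the Stieltjes transform of a probability measure $(1-c)\delta_0+cF^{c,H}$ on $[0,\infty)$, which defines $F^{c,H}$. We write $m_n$ for the solution with parameters $(c_n,H_n)$.

**(F2)** [4, 17; see also 2, §1] For every neighbourhood $U$ of $I$, the spectrum of $A$ lies in $U$ with probability tending to one, and $\operatorname{supp}F^{c_n,H_n}\subset U$ for large $n$.

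We distinguish two cases.

- **(R)** $X$, $T$ and $x$ are real, and $\mathbb EX_{11}^4=3$. Put $\kappa=2$.
- **(C)** $\mathbb EX_{11}^2=0$ and $\mathbb E|X_{11}|^4=2$. Put $\kappa=1$.

Let $g_1,\dots,g_\ell$ be analytic on an open set $\mathcal D\supset I$. A *contour* is a positively oriented, piecewise smooth, simple closed curve that surrounds $I$, avoids $0$, and lies with its interior in $\mathcal D$.

**Theorem 1** (Bai–Miao–Pan [1, Theorems 2 and 3]). *Suppose that $H_n\to H$ and $\tau_n\to H$ weakly, and that on some contour $\mathcal C$,*
$$\sup_{z\in\mathcal C}\sqrt N\,\Big|\int\frac{d(\tau_n-H_n)(t)}{1+tm_n(z)}\Big|\to0.\tag{2}$$

*(a) The random vectors $\big(\sqrt N\int g_j\,d(\mu_n-F^{c_n,H_n})\big)_{j\le\ell}$ form a tight sequence.*

*(b) In cases (R) and (C), they converge in law to a centered Gaussian vector $(Z_j)$. For any disjoint contours $\mathcal C_1,\mathcal C_2$,*
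$$\mathbb EZ_iZ_j=-\frac{\kappa}{4\pi^2}\oint_{\mathcal C_1}\oint_{\mathcal C_2}g_i(z)g_j(w)\,\frac{(zm(z)-wm(w))^2}{c^2zw(z-w)(m(z)-m(w))}\,dw\,dz.\tag{3}$$

*(c) If $H$ is a point mass, then with $F=F^{c,H}$ this covariance equals*
$$\frac\kappa c\Big(\int g_ig_j\,dF-\int g_i\,dF\int g_j\,dF\Big).$$

The hypothesis in (c) is equivalent to condition (1.13) of [1], as one sees by taking $z_2=\bar z_1$ there.

The requirement that $x$ be real in (R) is tacit in [1], and it cannot be dropped. For $T=\mathrm{Id}$, $x=(e_1+ie_2)/\sqrt2$ and $g(\lambda)=\lambda$, the statistic has variance $1$, whereas (3) gives $2$. The correct covariance for complex $x$ is given in §6.

### Earlier proofs

The problem goes back to Silverstein [13]. The proof in [1], also presented in [3, Chapter 10], uses the martingale central limit theorem. It needs a long computation of the conditional variance with up to three columns removed, a tightness argument in a function space, and a delicate truncation lemma. It also imports several estimates from the proof in [2].

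Extensions include [11] (other fourth moments), [18] (elliptical data) and [7, 8] (weighted traces). The case of $T=\mathrm{Id}$ and coordinate vectors is treated in [10]. Yang [16] allows general $x$ and mesoscopic test functions by local-law methods, assuming $8+\varepsilon$ moments and a regular spectrum. The proofs I know that cover all of Theorem 1 follow the martingale scheme.

### What is new

The contribution is the proof, which is simpler in three ways.

1. One formula, Lemma 4, is used twice. With weight $1$ it gives the centering. With weight $e^{i\alpha L}$, where $L$ is the statistic, it gives the Gaussian law. Only one column is ever removed.
2. The variance involves a product of two resolvents. In [1] they belong to different, partially resampled matrices. Here they belong to the same matrix, and their product enters linearly. It is evaluated in the single display (14), with no concentration estimate for the product.
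3. The matrix is never truncated, and no tightness of processes is needed.

Several ingredients have precedents. Shcherbina [12] combined a differential equation for the characteristic function, in the manner of Stein and Tikhomirov, with the removal of one row to treat eigenvalue statistics. Lemma 1 is an argument of Haagerup and Thorbjørnsen [6]. Almost analytic extensions are used for covariance matrices in [9]. Bounds like Lemma 3 appear in [12, 15]. Stark and Dörnemann [15, §3] exchange $T$ and $A$ between two resolvents to obtain deterministic equivalents.

Besides (F1), (F2) and standard complex analysis, the proof of Theorem 1 uses two textbook inequalities.

- **Efron–Stein.** If $Y$ is a symmetric function of the $N$ columns and $Y_1$ does not depend on the first, then $\mathbb E|Y-\mathbb EY|^2\le N\,\mathbb E|Y-Y_1|^2$.
- **Marcinkiewicz–Zygmund.** For centered i.i.d. variables $\xi_i$, a vector $a$ and $p\ge2$, we have $\|\sum a_i\xi_i\|_p\le C_p|a|\,\|\xi_1\|_p$.

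Here $\|\cdot\|_p$ is the $L^p$ norm and $|a|$ is the Euclidean norm.

## 2. Deterministic preliminaries

If $\varphi$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$, then
$$\Im\varphi(z)\ge0,\qquad\Im(z\varphi(z))\ge0\qquad(z\in\mathbb C^+).\tag{4}$$
Hence, for $t\ge0$, the function
$$\pi_t(z)=-\frac1{z(1+tm(z))}$$
maps $\mathbb C^+$ into itself. Also $z\pi_t(z)\to-1$ as $z\to i\infty$. So $\pi_t$ is the Stieltjes transform of a probability measure. Multiplying (1) by $m$ gives
$$zm(z)=c-1+czs(z),\qquad s:=\int\pi_t\,dH(t).\tag{5}$$
Thus $s$ is the Stieltjes transform of $F^{c,H}$.

Define $\pi_{n,t}$ in the same way from $m_n$, and put
$$\Pi(z)=-z^{-1}(1+m_n(z)T)^{-1},\qquad s_n(z)=x^*\Pi(z)x=\int\pi_{n,t}(z)\,d\tau_n(t).$$
Then $\|\Pi(z)\|\le1/|\Im z|$, and $s_n$ is the Stieltjes transform of a probability measure $\nu_n$. Since $\tau_n\le nH_n$, we have $\nu_n\le nF^{c_n,H_n}$. So (F2) also confines the support of $\nu_n$.

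The covariance will be built from
$$h_n(z,w)=x^*\Pi(z)T\Pi(w)x,\qquad k_n(z,w)=\int\frac{\lambda\,d\nu_n(\lambda)}{(\lambda-z)(\lambda-w)}=\frac{zs_n(z)-ws_n(w)}{z-w}.$$

**Lemma 1.** *For any parameters $(c,H)$, let $z,\zeta\in\mathbb C^+$ with $|\zeta|\le1/\Im z$. Let $z'$ be the right side of (1) at $m=\zeta$. Then*
$$|\zeta-m(z)|\le4|z'-z|/(\Im z)^2.$$

*Proof.* If $|z'-z|\ge\Im z/2$, use $|\zeta-m(z)|\le2/\Im z$. Otherwise $\Im z'>\Im z/2$, so $\zeta=m(z')$ by uniqueness. Now use $|m(z')-m(z)|\le|z'-z|/(\Im z\,\Im z')$. ∎

A *test function* is a function $f\in C_c^\infty(\mathbb C)$ with $|\bar\partial f(z)|\le C_p|\Im z|^p$ for every $p$. Every element of $C_c^\infty(\mathbb R)$ extends to one, by the standard almost analytic extension [5, Chapter 8]. The same construction gives a test function $\chi$ supported in $\mathcal D$ and equal to $1$ on a complex neighbourhood of $I$. The Cauchy–Pompeiu formula reads
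$$f(\lambda)=\int\frac{\rho_f(dz)}{\lambda-z}\quad(\lambda\in\mathbb R),\qquad\rho_f(dz):=\frac1\pi\bar\partial f(z)\,d^2z.\tag{6}$$
For test functions $f,g$, set
$$L_n(f)=\sqrt N\int f\,d(\mu_n-\nu_n),\qquad V_n(f,g)=\kappa\iint h_n(z,w)k_n(z,w)\,\rho_f(dz)\rho_g(dw).$$

We first prove the following statement, which needs neither (2) nor the convergence of $H_n$ and $\tau_n$.

**Theorem 2.** *For every test function $f$, the sequence $L_n(f)$ is bounded in $L^2$. In cases (R) and (C), if $f$ is real on $\mathbb R$, then for every real $\alpha$,*
$$\mathbb Ee^{i\alpha L_n(f)}-e^{-\alpha^2V_n(f,f)/2}\to0.$$

**Convention.** In §§3–4, $z$ and $w$ range over the nonreal points of a bounded set, and $\eta=\min(1,|\Im z|,|\Im w|)$. Both $a\lesssim a'$ and $a=O(a')$ mean
$$|a|\le C\eta^{-C}a',$$
with $C$ independent of $n,z,w$ and of the unit vectors involved. The densities of the measures $\rho_f$ absorb every power of $1/\eta$, so such bounds may be integrated against them. For example, $h_n,k_n=O(1)$, and so $V_n(f,g)$ is bounded.

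## 3. Removing one column

Let $y=T^{1/2}X_1$, where $X_1$ is the first column of $X$. Write $\mathbb E_1$ for the expectation over this column alone, and $\operatorname{Cov}_1$ for the corresponding bilinear covariance. Define
$$A_1=A-N^{-1}yy^*,\qquad G=(A-z)^{-1},\qquad R=(A_1-z)^{-1},$$
$$\beta=\frac1{1+N^{-1}y^*Ry},\qquad\tilde\beta=\frac1{1+N^{-1}\operatorname{tr}TR},\qquad b=\frac1{1+N^{-1}\mathbb E\operatorname{tr}TG},$$
and $P=(bT-z)^{-1}$. The Sherman–Morrison formula gives
$$G-R=-N^{-1}\beta\,Ryy^*R,\qquad Gy=\beta Ry,\qquad y^*G=\beta y^*R.\tag{7}$$

For $z\in\mathbb C^+$, (4) shows that $z/\beta$, $z/\tilde\beta$ and $z/b$ have imaginary part at least $\Im z$, and that $\Im b\le0$. The lower half-plane is handled by conjugation. Hence
$$|\beta|,\ |\tilde\beta|,\ |b|,\ \|G\|,\ \|R\|,\ \|P\|\lesssim1.$$

Choose $\delta=\delta_n\to0$ so slowly that $\delta\ge N^{-1/4}$ and
$$\mathbb E|X_{11}|^4\mathbf 1\{|X_{11}|>\delta N^{1/4}\}\le\delta^4.\tag{8}$$

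**Lemma 2.** *Let the matrix $B$ and the vectors $u,v$ depend only on columns $2,\dots,N$, with $|u|,|v|\lesssim1$. Put $q=u^*yy^*v$.*

*(a) We have*
$$\mathbb E_1|y^*By-\operatorname{tr}TB|^2\lesssim\|B\|_{\rm HS}^2,\qquad\mathbb E_1|q|^2\lesssim1,\qquad|\operatorname{Cov}_1(y^*By,q)|\lesssim\|B\|.$$

*(b) If $\theta$ is any random variable with $|\theta|\lesssim1$ and $\|\theta\|_2\lesssim N^{-1/2}$, then $\|\theta q\|_2\lesssim\delta$. No independence is required of $\theta$.*

*Proof.* (a) Put $\kappa_4=\mathbb E|X_{11}|^4-|\mathbb EX_{11}^2|^2-2$. Expanding two quadratic forms and pairing indices gives
$$\operatorname{Cov}_1(X_1^*BX_1,X_1^*DX_1)=\operatorname{tr}BD+|\mathbb EX_{11}^2|^2\operatorname{tr}BD^{\mathsf T}+\kappa_4\sum_iB_{ii}D_{ii}.\tag{9}$$
Each term is at most $C\|B\|_{\rm HS}\|D\|_{\rm HS}$ in modulus. If $D=vu^*$, each is also at most $C\|B\||u||v|$. Absorbing the factors $T^{1/2}$ into $B$ and $D$ proves (a).

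(b) Define $\hat y$ and $\hat q$ like $y$ and $q$, with the entries of $X_1$ cut off at $\delta N^{1/4}$ and recentered. The modified entries satisfy
$$\|X_{11}-\hat X_{11}\|_4\le2\delta,\qquad\mathbb E|\hat X_{11}|^8\le C\delta^4N.$$
Apply the Marcinkiewicz–Zygmund inequality to each linear factor, conditionally on the other columns. By Hölder's inequality, $\|q-\hat q\|_2\lesssim\delta$ and $\|\hat q\|_4\lesssim\delta N^{1/4}$. Also $\|\theta\|_4^2\le\|\theta\|_\infty\|\theta\|_2\lesssim N^{-1/2}$. Therefore
$$\|\theta q\|_2\le\|\theta\|_\infty\|q-\hat q\|_2+\|\theta\|_4\|\hat q\|_4\lesssim\delta.\qquad∎$$

**Lemma 3.** *For deterministic $B$, we have $\|\operatorname{tr}B(G-\mathbb EG)\|_2\lesssim N^{-1/2}\|B\|_{\rm HS}$.*

*Proof.* Let $Q=y^*RBRy$. By (7), $\operatorname{tr}BG=\operatorname{tr}BR-N^{-1}\beta Q$. Compare this with $\operatorname{tr}BR-N^{-1}\tilde\beta\,\mathbb E_1Q$, which does not depend on the first column. We have
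$$\beta Q-\tilde\beta\,\mathbb E_1Q=\beta(Q-\mathbb E_1Q)-\beta\tilde\beta\,\frac{y^*Ry-\operatorname{tr}TR}N\,\mathbb E_1Q.$$
Since $|\mathbb E_1Q|\lesssim\sqrt N\|B\|_{\rm HS}$, Lemma 2(a) bounds both terms in $L^2$ by $O(\|B\|_{\rm HS})$. Apply Efron–Stein. ∎

Now put
$$\xi=\beta^{-1}-b^{-1}=N^{-1}(y^*Ry-\mathbb E\operatorname{tr}TG).$$
Since $G-R$ has rank at most one, $|\operatorname{tr}T(G-R)|\lesssim1$. Lemma 3 with $B=T$, Lemma 2(a), and the identity $\beta-b=-b\beta\xi$ then give, in turn,
$$\|\mathbb E_1\xi\|_2\lesssim N^{-1},\qquad\|\xi\|_2\lesssim N^{-1/2},\qquad\|\beta-b\|_2\lesssim N^{-1/2}.\tag{10}$$

**Lemma 4** (integration by parts). *Let $W$ be a symmetric function of all the columns, and let $W_1$ be a function of columns $2,\dots,N$. Suppose that $|W|,|W_1|\le1$ and $\|W-W_1\|_2\lesssim N^{-1/2}$. For deterministic unit vectors $u,v$, put $q=u^*Pyy^*Rv$. Then*
$$\mathbb E[W\,u^*(G-P)v]=-b\,\mathbb E[(q-\mathbb E_1q)(W-W_1)]+O(\delta N^{-1/2}).$$

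*Proof.* We have $G-P=P(bT-A)G$. By symmetry of the columns, the factor $A$ may be replaced by $yy^*$ under the expectation. By (7) and Lemma 2(a),
$$u^*Pyy^*Gv=\beta q,\qquad\|u^*PTGv-\mathbb E_1q\|_2\lesssim N^{-1}.$$
Therefore
$$\mathbb E[W\,u^*(G-P)v]=-b\,\mathbb E[W(q-\mathbb E_1q)]-\mathbb E[W(\beta-b)q]+O(N^{-1}).$$
The first term is the desired one, because $\mathbb E[W_1(q-\mathbb E_1q)]=0$.

For the second term, (10) and Lemma 2(b) give $\|(\beta-b)q\|_2\lesssim\delta$. So replacing $W$ by $W_1$ costs $O(\delta N^{-1/2})$. It remains to bound $\mathbb E_1[(\beta-b)q]$ in $L^1$. From $\beta-b=-b^2\xi-b\xi(\beta-b)$ we get
$$\mathbb E_1[(\beta-b)q]=-b^2\operatorname{Cov}_1(\xi,q)-b^2\,\mathbb E_1\xi\;\mathbb E_1q-b\,\mathbb E_1[\xi\,(\beta-b)q].$$
The first two terms are $O(N^{-1})$ in $L^1$, by Lemma 2(a) and (10). The third is $O(\delta N^{-1/2})$ in $L^1$, by Cauchy–Schwarz. ∎

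## 4. Proof of Theorem 2

### Step 1: weight $1$ gives the centering

Lemma 4 with $W=W_1=1$ gives $\|\mathbb EG-P\|\lesssim\delta N^{-1/2}$. By the definition of $b$,
$$b^{-1}=1+N^{-1}\operatorname{tr}TP+O(\delta N^{-1/2}).$$
Take $z\in\mathbb C^+$ and put $\zeta=-b/z$. Since $\Im(z/b)\ge\Im z$, we have $\zeta\in\mathbb C^+$ and $|\zeta|\le1/\Im z$. Multiplied by $z$, the last display becomes
$$-\frac1\zeta+c_n\int\frac{t\,dH_n(t)}{1+t\zeta}=z+O(\delta N^{-1/2}).$$
Lemma 1 gives $|b+zm_n|\lesssim\delta N^{-1/2}$, and conjugation extends this to $\Im z<0$.

Now $P-\Pi=-(b+zm_n)PT\Pi$. Together with Lemma 3 and (7), this gives, for deterministic unit vectors $u,v$,
$$\|P-\Pi\|\lesssim\delta N^{-1/2},\qquad\|u^*(G-\Pi)v\|_2+\|u^*(R-\Pi)v\|_2\lesssim N^{-1/2}.\tag{11}$$

Put $M(z)=\sqrt N\,x^*(G(z)-\Pi(z))x$ and $\rho=\rho_f$. By (6),
$$L:=L_n(f)=\int M(z)\,\rho(dz).$$
By (11), $\|M(z)\|_2\lesssim1$. Hence $L$ is bounded in $L^2$.

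### Step 2: weight $e^{i\alpha L}$

Assume (R) or (C), and let $f$ be real on $\mathbb R$. Constants may now depend on $f$ and on a bound for $|\alpha|$.

Define the real variable $L^{(1)}$ like $L$, with $A_1$ in place of $A$ and the same centering. Take $W=e^{i\alpha L}$ and $W_1=e^{i\alpha L^{(1)}}$. By (6) and (7),
$$\sqrt N(L-L^{(1)})=-\int\beta(w)p(w)\,\rho(dw),\qquad p(w):=x^*R(w)yy^*R(w)x.$$
In particular, $\|L-L^{(1)}\|_2\lesssim N^{-1/2}$, so Lemma 4 applies.

Taylor's formula gives
$$W-W_1=i\alpha(L-L^{(1)})(W_1+\theta),\qquad|\theta|\le\min\big(2,|\alpha||L-L^{(1)}|\big).$$
By Lemma 2(b), both $\theta p(w)$ and $(\beta(w)-b(w))p(w)$ are $O(\delta)$ in $L^2$. Hence
$$\Big\|\sqrt N(W-W_1)+i\alpha W_1\int b(w)p(w)\,\rho(dw)\Big\|_2\lesssim\delta.$$
Insert this in Lemma 4 with $u=v=x$, and use (11) to replace $P$ by $\Pi$ on the left. With $q=x^*P(z)yy^*R(z)x$, we obtain
$$\mathbb E[WM(z)]=i\alpha\int b(z)b(w)\,\mathbb E\big[W_1\operatorname{Cov}_1(q,p(w))\big]\,\rho(dw)+O(\delta).\tag{12}$$

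We evaluate the covariance by (9). In both cases $\kappa_4=0$. In case (C) the second term of (9) vanishes. In case (R) it equals the first, because $T^{1/2}R(w)xx^*R(w)T^{1/2}$ is a symmetric matrix. Thus
$$\operatorname{Cov}_1(q,p(w))=\kappa\,\big(x^*P(z)TR(w)x\big)\big(x^*R(w)TR(z)x\big).\tag{13}$$
By (11), the first bracket equals $h_n(z,w)$ up to $O(N^{-1/2})$ in $L^2$. The second bracket is $O(1)$, so we need only its expectation against $W_1$.

### Step 3: putting the column back

For $z\ne w$,
$$\begin{aligned}
b(z)b(w)\,\mathbb E[W_1\,x^*R(w)TR(z)x]
&=\mathbb E[W_1\,b(z)b(w)\,x^*R(w)yy^*R(z)x]\\
&=\mathbb E[W\,x^*G(w)yy^*G(z)x]+O(N^{-1/2})\\
&=\mathbb E[W\,x^*G(w)AG(z)x]+O(N^{-1/2})\\
&=k_n(z,w)\,\mathbb EW+O\big(N^{-1/2}|z-w|^{-1}\big).
\end{aligned}\tag{14}$$
The first equality uses $\mathbb E_1yy^*=T$. The second replaces $W_1b(z)b(w)$ by $W\beta(z)\beta(w)$, using (10) and Cauchy–Schwarz, and then applies (7). The third is symmetry of the columns. The fourth follows from (11) and the identity
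$$G(w)AG(z)=\frac{zG(z)-wG(w)}{z-w}.$$

Combine (12)–(14) and integrate against $\rho(dz)$. The factor $|z-w|^{-1}$ is harmless, since it is locally integrable in the plane. For $\psi(\alpha)=\mathbb Ee^{i\alpha L}$ we get
$$\psi'(\alpha)=i\,\mathbb E[WL]=-\alpha V_n(f,f)\,\psi(\alpha)+O(\delta),$$
uniformly for bounded $\alpha$. Since $V_n(f,f)$ is bounded, the function $e^{\alpha^2V_n(f,f)/2}\psi(\alpha)$ has derivative $O(\delta)$. It equals $1$ at $\alpha=0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**(a)** The functions $f_j=\chi g_j$ are test functions. By (F2), with probability tending to one,
$$\sqrt N\int g_j\,d(\mu_n-\nu_n)=L_n(f_j).$$
By Cauchy's formula and (2),
$$\sqrt N\int g_j\,d(\nu_n-F^{c_n,H_n})=\frac{\sqrt N}{2\pi i}\oint_{\mathcal C}\frac{g_j(z)}z\int\frac{d(\tau_n-H_n)(t)}{1+tm_n(z)}\,dz\to0.$$
So the vector in Theorem 1 differs from $(L_n(f_j))_j$ by a quantity tending to zero in probability. Theorem 2 gives tightness.

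**(b)** Apply Lemma 1 with parameters $(c_n,H_n)$ and $\zeta=m(z)$. Since $c_n\to c$ and $H_n\to H$, it gives $m_n(z)\to m(z)$. Since also $\tau_n\to H$, we get $s_n\to s$, and for nonreal $z\neq w$,
$$h_n\to h:=\int t\,\pi_t(z)\pi_t(w)\,dH(t),\qquad k_n\to k:=\frac{zs(z)-ws(w)}{z-w}.$$
By dominated convergence, $V_n$ converges to the symmetric bilinear form
$$V(f,g)=\kappa\iint hk\;\rho_f(dz)\rho_g(dw).$$

Test functions form a vector space closed under $f\mapsto\overline{f(\bar z)}$. So every real linear combination of the real and imaginary parts of the $L_n(f_j)$ equals $L_n(f)$ for some test function $f$ that is real on $\mathbb R$. Theorem 2 and the Cramér–Wold device give a centered Gaussian limit. By polarization, $\mathbb EZ_iZ_j=V(f_i,f_j)$.

To identify this with (3), integrate the identity
$$z\pi_t(z)-w\pi_t(w)=zw\,(m(z)-m(w))\;t\,\pi_t(z)\pi_t(w)$$
against $H$, and use (5). The result is
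$$hk=\frac{(zs(z)-ws(w))^2}{zw(z-w)(m(z)-m(w))}=\frac{(zm(z)-wm(w))^2}{c^2zw(z-w)(m(z)-m(w))}.$$

The measures with Stieltjes transforms $\pi_t$ average to $F^{c,H}$, so $H$-almost all of them are carried by its support. Hence $h$ and $k$ extend analytically in each variable to the complement of that support. The support lies in $I$, by (F2) and $s_n\to s$.

Take a contour on and inside which $\chi=1$. For $\Phi$ analytic off $I$, Stokes' theorem on the exterior of this contour gives
$$\int\Phi\,d\rho_{f_j}=-\frac1{2\pi i}\oint g_j(z)\Phi(z)\,dz.$$
Applying this in both variables yields (3). By Cauchy's theorem, the contours may be deformed freely in $\mathcal D\setminus\operatorname{supp}F^{c,H}$.

**(c)** If $H$ is the point mass at $t$, then $s=\pi_t$ and $h=t\,s(z)s(w)$. By (5),
$$-1/s(z)=z+t\,(c-1+czs(z)).$$
Take the divided difference in $z,w$ and multiply by $s(z)s(w)$. This gives
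$$c\,hk=\frac{s(z)-s(w)}{z-w}-s(z)s(w).$$
The right side is the covariance of $(\lambda-z)^{-1}$ and $(\lambda-w)^{-1}$ when $\lambda$ has law $F^{c,H}$. Integrating against $\rho_{f_i}(dz)\rho_{f_j}(dw)$ and using (6) proves (c). ∎

## 6. Complements

Nothing in this section is needed for the proof above.

**Laws depending on $n$.** Sections 3 and 4 use only bounded fourth moments and (8), which corresponds to condition (7.1) of [1]. Fact (F2) also persists under these assumptions. Indeed, with probability tending to one no entry exceeds $\sqrt{\delta N}$. Entries cut off at that level have mean $o(N^{-3/2})$ and variance $1+o(1)$, so the bounds [2, (1.9a), (1.9b)] for truncated, standardized entries apply. Hence Theorem 1 holds for such triangular arrays too.

Some uniformity in $n$ is necessary. For $T=\mathrm{Id}$, $x=e_1$ and $g(\lambda)=\lambda$, the theorem is the classical central limit theorem for the variables $|X_{1j}|^2$, and (8) is Lindeberg's condition.

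**The law of large numbers** [1, Theorem 1]. Suppose the matrices $X$ are corners of one infinite i.i.d. array, and that $H_n,\tau_n\to H$. Then $\mu_n\to F^{c,H}$ almost surely.

By (11) and §5, $\mathbb E\,x^*G(z)x\to s(z)$. The passage to almost sure convergence follows [1]. For bounded entries, (7) shows that the column martingale differences of $x^*Gx$ are $O(N^{-1})$ in $L^4$. Burkholder's inequality gives $\mathbb E|x^*(G-\mathbb EG)x|^4=O(N^{-2})$, and Borel–Cantelli applies.

In general, cut off the entries at a fixed level and standardize them, obtaining $\tilde X$. By [17], a centered i.i.d. array $Y$ with finite fourth moment satisfies $\|Y\|/\sqrt N\to(1+\sqrt c)\|Y_{11}\|_2$ almost surely. Apply this to $X$ and to $X-\tilde X$. It shows that $\limsup_n\|G-\tilde G\|$ tends to zero as the level grows.

**Complex $x$ with real data.** Suppose (R) holds except that $x$ is complex. The second term of (9) then contributes
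$$\big(x^*P(z)TR(w)\bar x\big)\big(x^{\mathsf T}R(w)TR(z)x\big)$$
to (13). The computation (14) holds with $x^{\mathsf T}$ in place of $x^*$. So Theorem 2 holds with the kernel $2h_nk_n$ replaced by
$$h_nk_n+\big(x^*\Pi(z)T\Pi(w)\bar x\big)\;x^{\mathsf T}\frac{z\Pi(z)-w\Pi(w)}{z-w}\,x.$$

**Arbitrary fourth moment.** Drop the condition on the value of $\mathbb E|X_{11}|^4$ in (R) or (C), and write $S=T^{1/2}$. Then (13) gains the term
$$\kappa_4\sum_i(x^*P(z)S)_i\,(SR(z)x)_i\,(x^*R(w)S)_i\,(SR(w)x)_i.$$
The first vector, $a=x^*P(z)S$, is deterministic. Replace $R$ by $\Pi$ in the other three, one at a time. By (11), each error vector $e$ satisfies $\mathbb E\sum_i|a_i|^2|e_i|^2\lesssim N^{-1}$. The entrywise product of the remaining two vectors is $O(1)$ in $\ell^2$, so each replacement costs $O(N^{-1/2})$ in $L^2$.

Finally replace $P$ by $\Pi$ and $b$ by $-zm_n$, using Step 1. Theorem 2 therefore holds with the kernel
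$$\kappa\,h_nk_n+\kappa_4\sum_i\gamma_i(z)\gamma_i(w),\qquad\gamma_i(z)=zm_n(z)\,(x^*\Pi(z)S)_i\,(S\Pi(z)x)_i.$$
In the real case this is Yang's global covariance kernel [16]. For i.i.d. entries and smooth test functions, it is obtained here with four moments and no regularity assumption on the spectrum.
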